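\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\nn{\nonumber}
\newcommand\cS{\mathcal S}
\newcommand\cF{\mathcal F}
\newcommand\cM{\mathcal M}
\newcommand\cI{\mathcal I}
\newcommand\EE{\mathbb E}
\newcommand\Res{\operatorname{Res}}

\begin{document}
\begin{center}
{\LARGE A matrix model for irregular conformal blocks\\[2mm] of every odd degree}
\vskip.8cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Irregular conformal blocks with a pole of odd degree $2n+1$ are associated with the
Argyres-Douglas theories $D_{2n-1}$. Their relation to matrix models has been proved
only in cases where the spectral curve is elliptic. We construct a $\beta$-ensemble with
a square root potential and uniquely determined many-body interactions. We prove that
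it equals the block, as a formal series, for every $n\ge2$, every central charge and all
momenta. The free energy is shown to have an expansion in $\hbar^2$, which the loop
equation and the filling fractions determine to all orders. The lowest order is given by
the quantum periods of the Seiberg-Witten curve of genus $n-1$, and at central charge one
all orders are given by topological recursion. We also prove that the irregular vector of
odd degree is a term by term limit of the one of even degree.
\end{abstract}

\tableofcontents

\section{Introduction}

An irregular conformal block (ICB) pairs a primary state with a common eigenvector of
positive Virasoro generators \cite{Gaiotto,BMT,GT}. If the last non-zero eigenvalue belongs
to $L_{2n}$, the energy-momentum tensor has a pole of even degree $2n+2$ (rank $n$).
If it belongs to $L_{2n-1}$, the pole has odd degree $2n+1$ (rank $n-1/2$).
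By an extension of the AGT relation \cite{AGT}, these blocks are expected to describe the
Argyres-Douglas theories $D_{2n}$ and $D_{2n-1}$, whose Seiberg-Witten curves have genus $n-1$.

The vector of even degree is defined by an expansion in vectors of lower rank \cite{GT,NU}.
This expansion was extended to rank $5/2$ in \cite{PP1} and to all half-integer ranks in
\cite{HNNT}. Existence and uniqueness were proved for rank $5/2$ in \cite{IILZ} and for all
ranks by Nagoya \cite{Nagoya}. These theorems define the block, but do not describe its
behavior at small $\hbar$.

For even degree, the block is represented by the $\beta$-ensemble of \cite{NR}.
For odd degree, Rim \cite{Rim} proposed a potential with half-integer powers and gave a planar
solution for $n=1,2$; a supersymmetric model appears in \cite{PR}. The loop equation
of \cite{Rim} contains a term which is not single valued, and the model was not shown to
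reproduce the Virasoro block. The strongest result so far is due to Cheng, Haghighat and
Senghaas \cite{CHS}. They identify the rank $3/2$ block with the two-cut cubic ensemble
to all orders, and obtain the genus expansion of the rank $5/2$ vacuum block from the
critical cubic ensemble. Both curves are elliptic. They leave open the confluence of the
irregular vectors themselves. The limit from rank $n$ to rank $n-1/2$ was checked in
\cite{HNNT} for the defining differential equations with $n\le7$.

This letter treats all $n\ge2$, with arbitrary central charge and primary state
(for $n=1$ the block is fixed by scaling). There are three results.
\begin{itemize}
\item[(I)] The ICB of odd degree is the partition function of the $\beta$-ensemble
\eqref{ZM}. At lowest order the singular part of its potential is that of \cite{Rim},
but many-body terms have to be added.
\item[(II)] The coefficients of $\hbar^2\log Z$ are polynomials in $\hbar^2$ and $\hbar Q$,
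and are determined by the loop equation and the filling fractions.
The lowest order is given by quantum periods, and for $Q=0$ all orders are given by
topological recursion.
\item[(III)] The irregular vector of odd degree is a term by term limit of that of even
degree, so that the new model is a scaling limit of the model of \cite{NR}.
\end{itemize}
All statements concern formal series, which is how the block is defined.

Section \ref{model} gives the model, the proof of (I) and the loop equation.
Section \ref{solution} proves (II) and works out $n=2$. Section \ref{limit} proves (III),
and section \ref{discussion} contains comments. The longer derivations are
collected in the appendices.

\section{Partition function and loop equation}
\label{model}

Let $r=n-1\ge1$, and let the central charge be $1+6Q^2$ with $Q=b+1/b$. We put
\be
\epsilon_1=\hbar b\,,\qquad \epsilon_2=\hbar/b\,,\qquad
\sigma=\epsilon_1+\epsilon_2\,,\qquad \beta=-b^2\,,
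\ee
and multiply the Virasoro generators by $\hbar^2$, so that
$[L_k,L_l]=\hbar^2(k-l)L_{k+l}$ for $k+l\ne0$.

We first recall the block. The irregular vector depends on couplings $c_s$ with
$s\in\{1/2,\dots,n-1/2\}$, the other $c_s$ being zero. For $k\ge0$ it satisfies
\be
L_k|\cI\rangle=(\Lambda_k+\hbar^2v_k)|\cI\rangle\,,\qquad
\Lambda_k=-\sum_{s+s'=k}c_sc_{s'}\,,\qquad
v_k=\sum_s s\,c_{s+k}\frac{\partial}{\partial c_s}\,.
\label{irr}
\ee
Note that $v_k=0$ for $k\ge n$. Other conventions for $k<n$ differ by an elementary scalar
factor \cite{HNNT,IILZ,Nagoya}. We trade the $c_s$ for $\gamma_1,\dots,\gamma_r,\xi$, defined by
\be
\Lambda_k=-\sum_{i+l=k}\gamma_i\gamma_l\quad(n\le k\le2r)\,,\qquad \Lambda_{2n-1}=\xi\,.
\label{gamma}
\ee
The block also depends on momenta $\nu_0,\dots,\nu_r$. We write
$\Delta_j=\nu_j(\sigma-\nu_j)$ and $\Delta=\Delta_0$.
For $1\le j\le r$, let $\cM_j$ be the Virasoro module induced from a vector $|j\rangle$ with
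\be
L_k|j\rangle=\Lambda^{(j)}_k|j\rangle\quad(k\ge j)\,,\qquad
\Lambda^{(j)}_k=\delta_{k,j}\big((j+1)\sigma-2\nu_j\big)\gamma_j
-\sum_{\substack{i+l=k\\ 1\le i,l\le j}}\gamma_i\gamma_l\,.
\ee
By \cite{Nagoya}, the eigenvalue equations of $|\cI\rangle$ and of $|j\rangle$, $j\ge2$,
have solutions of the form
\be
|\cI\rangle\propto|r\rangle+O(\xi)\in\cM_r[[\xi]]\,,\qquad
|j\rangle\propto|j-1\rangle+O(\gamma_j)\in\cM_{j-1}[[\gamma_j]]\,.
\label{nested}
\ee
Up to scale there is one functional $\langle\Delta|$ on $\cM_1$ with
$\langle\Delta|L_k=\delta_{k,0}\Delta\langle\Delta|$ for $k\le0$.
The ICB is $Z=\langle\Delta|\cI\rangle$, computed by composing the expansions \eqref{nested}.
The scalar factors omitted in \eqref{nested} cancel in
$d_k=\langle\Delta|L_k|\cI\rangle/Z$, and \eqref{irr} gives
\be
\hbar^2v_k\log Z=d_k-\Lambda_k\qquad(0\le k\le r)\,.
\label{flow}
\ee
The fields $v_0,\dots,v_r$ are linearly independent, so \eqref{flow} determines $Z$ up to a
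factor independent of the couplings. We ignore such factors. One has $d_0=\Delta$ and
$d_k=\Lambda_k$ for $k\ge n$, so the unknown quantities are $d_1,\dots,d_r$.

Our series are iterated Laurent series in $\gamma_2,\dots,\gamma_r,\xi$, each variable being
smaller than any power of the preceding ones. The coupling $\gamma_1$ enters through Laurent
polynomials. Monomials are then totally ordered, and a non-zero series has a leading term.
A series is \emph{small} if its leading monomial is smaller than $1$; its exponential is
then well defined. We put $A=\mathbb Q[\sigma,\hbar^2,\nu_0,\dots,\nu_r]$.

We now define the matrix model. On functions of $t=(t_1,t_2,\dots)$ let
\be
a_k=\hbar^2\frac{\partial}{\partial t_k}\,,\quad a_{-k}=-\frac{k\,t_k}2\quad(k>0)\,,\qquad
L_k=-\sum_{i\in\mathbb Z}:\!a_ia_{k-i}\!:+(k+1)\sigma a_k\,,
\ee
with $a_0$ a constant. If $a_0=\nu_j$, the function
$\Phi_j=\exp(\hbar^{-2}\sum_{k\le j}\gamma_kt_k)$ has the same eigenvalues as $|j\rangle$.
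For $a_0=\nu_r$ and $k\ge0$ one has $L_ke^{F/\hbar^2}=\ell_k\,e^{F/\hbar^2}$, where
\be
\ell_k(t)=\sum_{l\ge1}l\,t_lF_{k+l}-\sum_{i=0}^kF_iF_{k-i}
-\hbar^2\sum_{i=1}^{k-1}F_{i,k-i}+(k+1)\sigma F_k\,.
\label{ell}
\ee
Here subscripts on $F$ denote $t$-derivatives, except that $F_0=\nu_r$.
Appendix \ref{appF} shows that there is exactly one power series $F$ in $\xi$, with
coefficients polynomial in $t$, such that
\be
\ell_k=\Lambda_k\quad(k\ge n)\,,\qquad F=\sum_{k=1}^r\gamma_kt_k+O(\xi)\,,\qquad F(0)=0\,.
\label{Fdef}
\ee
It is computed by the recursion \eqref{frec}. The partition function is
\be
Z_M=\int\prod_{I=1}^Nd\lambda_I\,\lambda_I^{-2\nu_r/\epsilon_2}
\prod_{I<J}(\lambda_I-\lambda_J)^{2\beta}\;e^{F(t(\lambda))/\hbar^2}\,,\qquad
t_k(\lambda)=\frac{2\epsilon_1}{k}\sum_I\lambda_I^{-k}\,.
\label{ZM}
\ee
The eigenvalues form $r$ groups. For $j\ge2$, a group of $N_j$ eigenvalues is expanded around
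the saddle point $\lambda\simeq-\gamma_j/\gamma_{j-1}$. The remaining $N_1$ eigenvalues are
integrated with the Laguerre weight in $1/\lambda$. The filling fractions are
\be
\epsilon_1N_j=\nu_{j-1}-\nu_j\,.
\label{filling}
\ee
Each coefficient of the expansion is a polynomial in them, which defines $Z_M$ for all
$\nu_j$. The first result is
\be
Z=Z_0\,Z_M\,,\qquad \hbar^2v_k\log Z_0=\ell_k(0)-\Lambda_k\quad(0\le k\le r)\,.
\label{main}
\ee
The factor $Z_0$ is the block with no eigenvalues, and does not depend on
$\nu_0,\dots,\nu_{r-1}$.

Before the proof, let us describe the action. We separate it into $m$-body terms,
\be
F(t(\lambda))=\sum_{m\ge1}\frac{(2\epsilon_1)^m}{m!}
\sum_{I_1,\dots,I_m}U_m(\lambda_{I_1},\dots,\lambda_{I_m})\,.
\ee
The one-body weight is $e^{-2V/\epsilon_2}$ with $V=\nu_r\log\lambda-U_1$.
At $\sigma=\hbar=0$, appendix \ref{appF} gives
\be
V'(\lambda)=\frac{M(1/\lambda)}{\lambda}\,u\,,\qquad
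U_2(\lambda,\lambda')=\log\frac{2(u+u')}{(1+u)(1+u')}\,,\qquad
u=\sqrt{1-\frac{z_0}\lambda}\,,
\label{U12}
\ee
where $u'=u(\lambda')$, $z_0=\xi/\gamma_r^2+O(\xi^2)$, and $M$ is a polynomial of degree $r$.
On one branch, $V'=\sum_sc_s\lambda^{-s-1}+O(\lambda^{-1/2})$ near the origin.
This is the square root potential of \cite{Rim}, but the cut now ends at $z_0$.
Up to one-body factors, $U_2$ changes the Vandermonde factor into
$\big((u-u')/(u+u')\big)^{2\beta}$, the familiar interaction of a twisted boson.
The many-body terms cannot be absent. If $F$ were linear in $t$, the coefficient of $t_l$ in
\eqref{Fdef} would give $F_k=0$ for $k>n$. The equation $k=2n$ would then give $F_n=0$,
and the equation $k=2n-1$ would give $\xi=0$.

To prove \eqref{main}, we integrate one group at a time. Let $\cF_j$ be the space of series in
$\gamma_{j+1},\dots,\gamma_r,\xi$, multiplied by $\Phi_j$, whose coefficients are polynomials in
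$t$ and $\gamma_1^{\pm1},\dots,\gamma_j^{\pm1}$ over $A[\hbar^{-2}]$. On $\cF_j$ we put
$a_0=\nu_j$. We define the screening maps \cite{DF,GT}
\be
(\cS_j\Phi)(t)=\int\prod_{I=1}^{N_j}
d\lambda_I\,\lambda_I^{-2\nu_j/\epsilon_2}\,e^{\sum_kt_k\lambda_I^k/\epsilon_2}
\prod_{I<J}(\lambda_I-\lambda_J)^{2\beta}\;\Phi\big(t+t(\lambda)\big)\,,
\label{Sj}
\ee
where for $j=1$ we also set $t=0$. Composing them produces the Vandermonde factors
between different groups, expanded in the ratio of the smaller to the larger eigenvalue.
The precise meaning of \eqref{ZM} is therefore
\be
Z_M=\cS_1\cS_2\cdots\cS_r\Psi\,,\qquad \Psi=e^{F/\hbar^2}\in\cF_r\,.
\ee
Call $e^{f/\hbar^2}\Phi_j$ \emph{regular} if $f$ is small and contains no negative power of $\hbar$.
Let $\cF_0$ be the space of $t$-independent series, with $\Phi_0=1$.
Appendices \ref{appF} and \ref{appS} prove the following.
\begin{itemize}
\item[(a)] Let $\Phi/\Phi_j$, $j\ge1$, be a power series in some parameters, with coefficients
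polynomial in $t$. Suppose $\Phi$ is an eigenvector of all $L_k$ with $k>j$, and that the
eigenvalues reduce to $\Lambda_k^{(j)}$ when the parameters vanish. Then $\Phi$ is determined
by its eigenvalues and its value at $t=0$.
\item[(b)] $\Psi$ is regular. The equations for $Z_0$ are integrable, and $Z_0\Psi$ satisfies \eqref{irr}.
\item[(c)] There are scalars $C_j$ such that $C_j^{-1}\cS_j$ maps $\cF_j$ to $\cF_{j-1}$ and
preserves regularity. Both $\hbar^2\log C_j$ and $\hbar^2\log Z_0$ are sums of a series and of
logarithms of the couplings, with coefficients in $A$.
\item[(d)] $\cS_j$ commutes with derivatives in the couplings. For $j\ge2$ it commutes with all $L_k$,
and $\cS_1L_k=\delta_{k,0}\Delta\,\cS_1$ for $k\le0$.
\end{itemize}
Map $\cM_j$ to $\cF_j$ by the module homomorphism $|j\rangle\mapsto\Phi_j$.
By (a), the image of $|\cI\rangle$ is proportional to $\Psi$.
By (c) and (d), $C_j^{-1}\cS_j\Phi_j=\Phi_{j-1}(1+O(\gamma_j))$ has the eigenvalues of $|j\rangle$.
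By (a) again, it is proportional to the image of the expansion \eqref{nested} of $|j\rangle$.
Since $|j\rangle$ generates $\cM_j$, the map $\cS_j$ realizes this expansion on the whole module,
up to one scalar. Finally, $\cS_1$ realizes $\langle\Delta|$. Hence
\be
d_k=Z_M^{-1}\,\cS_1\cdots\cS_rL_k\Psi\,.
\label{dk}
\ee
Applying $\cS_1\cdots\cS_r$ to the equations \eqref{irr} for $Z_0\Psi$, we find that
$Z_0Z_M$ satisfies \eqref{flow}. This proves \eqref{main}.

The role of the resolvent is played by the current $a(z)=\sum_ka_kz^{-k-1}$.
We say that $z$ has \emph{level} $j$ if $a(z)$ is inserted in $\cF_j$, that is, to the right of
$\cS_j$ and to the left of $\cS_{j+1}$. The point then lies between the groups $j+1$ and $j$.
Accordingly, in the ordering of variables $z$ is placed after $\gamma_j$ and before
$\gamma_{j+1}$ (before $\xi$ if $j=r$). Points of the same level are ordered like the operators.
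With expectation values normalized by $Z_M$, we put
\be
G(z_1,\dots,z_m)=\hbar^{2-2m}\,\big\langle a(z_1)\cdots a(z_m)\big\rangle_{\rm conn}\,.
\ee
For any set $X$ of points, appendix \ref{appL} derives the loop equation
\begin{align}
&\sum_{X_1\sqcup X_2=X}G(z,X_1)\,G(z,X_2)+\sigma\,\partial_zG(z,X)+\hbar^2G(z,z,X)\nn\\
&\quad+\sum_{w\in X}\partial_w\Big(K(z,w)\,G(X)-\delta_{|X|,1}\frac\sigma2\,\partial_wK(z,w)\Big)
=-\sum_k\frac{d_k(X)}{z^{k+2}}\,,
\label{loop}
\end{align}
where $K(z,w)=w^2/\big(z^2(z-w)\big)$. In $G(z,z)$ the free contraction $-\frac12(z-z')^{-2}$ is
subtracted before setting $z'=z$. For $X=\emptyset$ the sum runs over $0\le k\le2n-1$ and
$d_k(\emptyset)=d_k$. Otherwise it runs over $1\le k\le r$.
The $d_k(X)$ do not depend on $z$ or on its position in the ordering.
Thus the right side is a rational function, as the Virasoro symmetry requires.
Let $\Res_j$ be the coefficient of $z^{-1}$ when $z$ has level $j$. Since $a_0=\nu_j$ on $\cF_j$,
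\be
\Res_jG(z,X)=\nu_j\,\delta_{X,\emptyset}\qquad(1\le j\le r)\,.
\label{periods}
\ee

\section{Solution to all orders in $\hbar$}
\label{solution}

We first show that an expansion in $\hbar$ exists. By \eqref{main}, (b) and (c),
\emph{every coefficient of $\hbar^2\log Z$ is a polynomial in $\sigma$, $\hbar^2$ and the $\nu_j$.}
The same is true of $G$. Indeed, let $\theta$ be a new variable, smaller than all others.
The operator $e^{\theta a_k/\hbar^2}$ either shifts $t_k$ by $\theta$ or adds a small
term to $f$, so it preserves regularity. With several such insertions, $\hbar^2\log Z_M$
is still free of negative powers of $\hbar$, and its multilinear terms in the $\theta$'s are
the modes of $G$. We may therefore expand at fixed $\sigma$,
\be
G=\sum_{g\ge0}\hbar^{2g}G^{(g)}\,,\qquad d_k(X)=\sum_{g\ge0}\hbar^{2g}d_k^{(g)}(X)\,.
\ee

To the lowest order, \eqref{loop} and \eqref{periods} with $X=\emptyset$ become
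\be
G^{(0)}(z)^2+\sigma\,\partial_zG^{(0)}(z)=\varphi_2(z)\equiv-\sum_{k=0}^{2n-1}\frac{d_k^{(0)}}{z^{k+2}}\,,
\qquad \Res_jG^{(0)}(z)=\nu_j\,.
\label{riccati}
\ee
At level $j$ the current acts on a vector proportional to $\Phi_j(1+\text{small})$.
Hence the leading term of $G^{(0)}(z)$ is $\gamma_jz^{-j-1}$.

The solution at every order rests on the following fact. \emph{Let
$p(z)=\sum_{k=1}^rp_kz^{-k-2}$. Suppose that at each level $j=1,\dots,r$ there are series
$B_j$ and $D_j$ such that $B_j$ has leading term $2\gamma_jz^{-j-1}$ and
\be
B_jD_j+\sigma\,\partial_zD_j=p(z)\,,\qquad \Res_jD_j=0\,.
\label{linear}
\ee
Then $p=0$ and all $D_j=0$.} The $p_k$ may depend on the other points.

To see this, note that $z\partial_z$ multiplies each monomial by a number and that $z^j/\gamma_j$
is small at level $j$. The term $\sigma\partial_zD_j$ is thus subleading, and $D_j$ has the same
leading term as $z^{j+1}p/(2\gamma_j)$. Suppose $p\ne0$, and let $k(j)$ be the index of the
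term of $p$ which is leading at level $j$. Moving $z$ later in the ordering makes it smaller,
so a term which dominates all terms of lower index continues to do so.
Hence $k(j)$ is a non-decreasing map of $\{1,\dots,r\}$ to itself, and it has a fixed point.
At this level the leading term of $D_j$ is proportional to $z^{-1}$, which contradicts
$\Res_jD_j=0$. So $p=0$, and then $D_j=0$.

If \eqref{riccati} had two solutions with the stated leading terms, their difference would
satisfy \eqref{linear}, with $B_j$ equal to their sum. Therefore
\emph{the conditions \eqref{riccati} determine $d^{(0)}_1,\dots,d^{(0)}_r$.}
For $\sigma=0$ they read
\be
\oint_{\mathcal A_j}\frac{dz}{2\pi i}\sqrt{\varphi_2(z)}=\nu_j\qquad(1\le j\le r)\,,
\ee
where $\mathcal A_j$ is a circle at level $j$ and the integral is taken term by term.
These are the period conditions of the $D_{2n-1}$ Seiberg-Witten curve $y^2=\varphi_2(z)$, and
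\eqref{flow} then gives the planar free energy.
For $\sigma\ne0$, the expansion of $G^{(0)}$ in $\sigma$ is the WKB series of
$\sigma^2\psi''=\varphi_2\psi$, with $G^{(0)}=\sigma\psi'/\psi$.
The limit $\hbar\to0$ at fixed $\sigma$ is the limit of large central charge.
We have thus shown that the classical block exists, and that its derivatives are the accessory
parameters at fixed quantum periods. This is the Zamolodchikov-type conjecture for the present
blocks. For curves of genus one, such conjectures were formulated and tested in \cite{LN,INS}.

For $(g,X)\ne(0,\emptyset)$, the coefficient of $\hbar^{2g}$ in \eqref{loop} has the form
\be
\big(2G^{(0)}(z)+\sigma\partial_z\big)G^{(g)}(z,X)+\sum_{k=1}^r\frac{d_k^{(g)}(X)}{z^{k+2}}
=R^{(g)}(z,X)\,.
\label{recursion}
\ee
Here $R^{(g)}$ contains only $G^{(g')}(z',X')$ with $2g'+|X'|<2g+|X|$, as is usual for
$\beta$-ensembles \cite{CE}. At each level the operator on the left is inverted by a
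geometric series. The conditions \eqref{periods} then give $r$ linear equations for the $r$
unknowns $d^{(g)}_k(X)$, and these are non-degenerate by the fact proved above.
Hence \emph{\eqref{loop} and \eqref{periods} determine the block to all orders in $\hbar$.}

For $\sigma=0$ the recursion can be solved on the curve. Appendix \ref{appT} shows that, for
generic $\nu_j$, the curve $y^2=\varphi_2(z)$ has genus $n-1$ and
\be
G^{(g)}(z_1,\dots,z_m)\,dz_1\cdots dz_m=(-1)^{g+m-1}\,\omega_{g,m}\qquad(2g-2+m>0)\,.
\label{TR}
\ee
Here $\omega_{g,m}$ are the differentials of topological recursion \cite{EO}, normalized on the
cycles $\mathcal A_j$. By \eqref{loop}, for $g\ge1$ and $1\le k\le r$ the quantity $d_k^{(g)}$ is the
coefficient of $z^{-k-2}$ in the expansion of the rational function $-2y\,G^{(g)}(z)$ at $z=0$.

As an illustration we evaluate the integral for $n=2$, where only the Laguerre group is present.
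Put $\mu=\nu_1-\sigma$, and set $\gamma_1=1$ for the moment. The recursion \eqref{frec} gives
$F=t_1+\xi f_1+\xi^2f_2+\cdots$ with
\begin{align}
f_1&=-\frac{t_2}2+\frac{2\mu-\sigma}4\,t_1\,,\nn\\
f_2&=-\frac{t_3}8+\frac{3\mu-2\sigma}8\,t_2-\frac{t_1^2}{32}
-\frac{(2\mu-\sigma)(8\mu-5\sigma)-\hbar^2}{32}\,t_1\,.
\end{align}
The term $t_1^2$ is the first two-body interaction. By \eqref{dk}, $d_1$ is the average of
\begin{align}
\ell_1={}&-2\mu-\frac\xi2\big(t_1+\mu(2\mu-\sigma)\big)\nn\\
&+\xi^2\Big(\frac{(2\mu-\sigma)t_1-t_2}4
+\frac{\mu\big((2\mu-\sigma)(8\mu-5\sigma)-\hbar^2\big)}{16}\Big)+\cdots\,.
\end{align}
With $D=\Delta+\mu^2+\mu\sigma$, the Laguerre averages \eqref{laguerre} are
$\EE[t_1]=D$ and $\EE[t_2]=-(\mu+\sigma)D/2$.
The covariance of $t_1$ and $t_k$ is $-\hbar^2k\,\EE[t_k]$.
Including the factor $e^{\xi f_1/\hbar^2}$ of the weight and restoring $\gamma_1$, we find
\be
d_1=-2\mu\gamma_1-\frac{3\mu^2+\Delta}{2\gamma_1^2}\,\xi
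+\frac{\mu\,(34\mu^2+18\Delta+5\sigma^2-\hbar^2)}{16\gamma_1^5}\,\xi^2+O(\xi^3)\,.
\ee
This agrees with the Virasoro computation of \cite{HNNT}, as given in eq.~(2.8) of \cite{PP2},
where $v=-d_1/2$ and $\hbar=1$. Here $\Lambda_1=\gamma_1^4/(4\xi)$,
$v_0=\gamma_1\partial_{\gamma_1}+3\xi\partial_\xi$ and
$v_1=-\frac{\xi}{2\gamma_1}\partial_{\gamma_1}$. Integrating \eqref{flow} gives
\begin{align}
\hbar^2\log Z={}&\frac{\gamma_1^6}{12\xi^2}+\frac{4\mu\gamma_1^3}{3\xi}
+(3\mu^2+\Delta)\log\gamma_1-\mu^2\log\xi\nn\\
&+\frac{\mu\,(34\mu^2+18\Delta+5\sigma^2-\hbar^2)}{24\gamma_1^3}\,\xi+O(\xi^2)\,.
\end{align}

\section{Limit from even degree}
\label{limit}

The interaction $F$ arises from integrating out one more group of eigenvalues in the
model of \cite{NR}. That model has the weight $e^{-2V/\epsilon_2}$ with
$V=g_0\log\lambda-\sum_{k=1}^ng_k/(k\lambda^k)$. Its partition function is
$\cS_1\cdots\cS_n\Phi_n$, with $\gamma_k$ replaced by $g_k$ and $\nu_n=g_0$.
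By the argument leading to \eqref{dk}, $\cS_n\Phi_n$ is the irregular vector of rank $n$.
Its eigenvalues are
\be
\Lambda^{\rm ev}_k=\delta_{k,n}(n+1)\sigma g_n-\sum_{\substack{i+l=k\\0\le i,l\le n}}g_ig_l
\qquad(k\ge n)\,.
\ee
Define power series $\gamma_k=g_k+O(g_n)$, $1\le k\le r$, by \eqref{gamma} with
$\Lambda_k=\Lambda_k^{\rm ev}$. The two remaining eigenvalues are
\be
\xi=\Lambda^{\rm ev}_{2n-1}=-2g_rg_n\,,\qquad \zeta=\Lambda^{\rm ev}_{2n}=-g_n^2\,.
\ee

Appendix \ref{appF} solves \eqref{Fdef} with $\Lambda_{2n}=\zeta$ as a second small parameter.
The solution is a power series $\Psi(\gamma,\xi,\zeta)=\sum_{p,q\ge0}\Psi_{p,q}(\gamma)\xi^p\zeta^q$,
which reduces to $\Psi$ at $\zeta=0$. After the above substitutions and a Taylor expansion in
$g_n$, it has the same eigenvalues as $\cS_n\Phi_n$. Therefore (a) gives
\be
\frac{(\cS_n\Phi_n)(t)}{(\cS_n\Phi_n)(0)}=\sum_{p,q\ge0}\Psi_{p,q}(\gamma)\,(-2g_rg_n)^p(-g_n^2)^q\,.
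\label{even}
\ee
By (d) the Taylor expansion commutes with $\cS_1\cdots\cS_r$. The expectation values of $L_k$
in the even model thus have the same structure,
\be
d_k^{\rm ev}=\sum_{p,q\ge0}d_{k;p,q}(\gamma)\,(-2g_rg_n)^p(-g_n^2)^q\,,\qquad
d_k=\sum_{p\ge0}d_{k;p,0}(\gamma)\,\xi^p\,.
\label{evend}
\ee

It remains to check that $g_r$ can be varied at fixed $\gamma$ and $g_n$.
Introduce the 't~Hooft coupling $h_0=\big(g_0-\frac{n+1}2\sigma\big)g_n^r$, and put
$h_i=g_ig_n^{r-i}$ for $1\le i\le n$, so that $h_n=1$. The definition of $\gamma$ becomes
\be
\sum_{i+l=k}h_ih_l=g_n^{2r-k}\sum_{i+l=k}\gamma_i\gamma_l\qquad(n\le k\le2r)\,.
\ee
At $h_0=g_n=0$ this is solved by $h_r=\gamma_r$ and $h_1=\dots=h_{r-1}=0$.
The linearized equations at $g_n=0$ are $\gamma_r\,\delta h_i+\delta h_{i-1}=0$ for $1\le i\le r$.
By the formal implicit function theorem, $g_r=h_r$ is a power series in $h_0$ and $g_n$, with
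\be
g_r=\gamma_r+(-\gamma_r)^{-r}h_0+O(h_0^2,g_n)\,.
\ee
So $(h_0,g_n)\mapsto(g_r-\gamma_r,g_n)$ is an invertible change of formal variables.

We conclude that the expansion of the even model can be rearranged uniquely in the variables
$(\gamma,g_r,g_n)$. \emph{In these variables the coefficient of $g_n^p$ in \eqref{even} and
\eqref{evend} is a polynomial in $g_r$ of degree at most $p$. Its $g_r^p$ term is
$(-2g_r)^p$ times the coefficient of $\xi^p$ for odd degree.}
Equivalently, the limit $g_n\to0$ at fixed $\gamma$, $\xi$ and $\nu_0,\dots,\nu_r$ exists term by term,
and gives $\Psi$ and $d_k$. This is the limit proposed in \cite{HNNT}.
In it $g_0$, and hence $N_n$, diverges. The cut of \eqref{U12} is the trace of these
infinitely many eigenvalues, and the many-body terms describe their fluctuations.

\section{Discussion and comments}
\label{discussion}

We have identified the ICB of every odd degree with a $\beta$-ensemble and solved its loop
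equation to all orders. The blocks $\langle0|\cI\rangle$ of the $A_{2n-4}$ theories are the special
case $\nu_0=\nu_1=\sigma$ of \eqref{main}. Indeed, $N_1=0$ in this case, so $\cS_1$ is the evaluation
at $t=0$, which then annihilates $L_0$ and $L_1$ as well.
For $n=3$ this is the Painlev\'e~I block of \cite{PP1,IILZ,CHS}.

Neither the regularity of $G$ nor the solution of \eqref{riccati} and \eqref{recursion} uses
$\zeta=0$. With the term $k=2n$ added to the loop equation, they apply by \eqref{even} to
even degree too.

Two questions are not addressed here. We have not studied the convergence or summability of
the series. We have also not fixed the factor of $Z$ which depends only on the $\nu_j$.
This factor is needed in order to sum over filling fractions and compare \eqref{TR} with the tau
functions of the Painlev\'e hierarchies, as suggested in \cite{IILZ}.

\appendix
\section{Explicit form of $F$}
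\label{appF}

\paragraph{Existence and uniqueness.}
The argument is of the type used for Airy structures \cite{KS}, which were applied to Gaiotto
vectors in \cite{BBCC}. Write $\partial_k=\partial/\partial t_k$ and $\gamma_0=\nu_r$.
For $m\ge1$ let $H_m=\hbar^{-2}\Phi_r^{-1}(L_{r+m}-\Lambda^{(r)}_{r+m})\Phi_r$. With $k=r+m$,
\be
H_m=-2\sum_{i=0}^r\gamma_i\partial_{k-i}+(k+1)\sigma\partial_k
+\sum_{l\ge1}l\,t_l\partial_{k+l}-\hbar^2\sum_{i=1}^{k-1}\partial_i\partial_{k-i}\,,
\ee
and $[H_m,H_l]=(m-l)H_{r+m+l}$. Give $t_k$ the weight $k$. Then $H_m$ equals
$-2\gamma_r\partial_m$ plus terms which lower the weight by more than $m$.

If a polynomial is annihilated by all $H_m$, its component of highest weight is annihilated by all
$\partial_m$. The polynomial is therefore constant. Applying this, with $j$ in place of $r$, to the
lowest order term of the difference of two eigenvectors proves (a).

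Next let $R_m$ be polynomials, almost all zero, which satisfy
\be
H_mR_l-H_lR_m=(m-l)R_{r+m+l}\,.
\label{cocycle}
\ee
Then $R_m=H_mR$ for some polynomial $R$. To prove this, let $d$ be the maximum of
$m+{\rm weight}(R_m)$, and let $R_m'$ be the component of $R_m$ of weight $d-m$.
The component of \eqref{cocycle} of weight $d-m-l$ gives $\partial_mR'_l=\partial_lR'_m$.
Thus $R'=-(2\gamma_rd)^{-1}\sum_mm\,t_mR'_m$ satisfies $-2\gamma_r\partial_mR'=R'_m$.
Replacing $R_m$ by $R_m-H_mR'$ preserves \eqref{cocycle} and lowers $d$, so the claim follows by
induction. The procedure divides only by $\gamma_r$ and by integers.

We now allow $\Lambda_{2n}=\zeta$ and put $\Psi=\psi\,\Phi_r$. The equations \eqref{Fdef} become
\be
\hbar^2H_m\psi=\chi_m\psi\,,\qquad \chi_m=\xi\,\delta_{m,n}+\zeta\,\delta_{m,n+1}\,.
\ee
We solve them order by order in $(\xi,\zeta)$, starting from $\psi=1$.
At each order the right sides satisfy \eqref{cocycle}. Indeed, $\hbar^2H_m(\chi_l\psi)=\chi_l\chi_m\psi$
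at that order by induction, and $\chi_{r+m+l}=0$ for $m\ne l$.
So there is a solution with $\psi(0)=1$, and it is unique by (a).
The series $f=\hbar^2\log\psi=F-\sum_{k=1}^r\gamma_kt_k$ satisfies
\be
H_mf=\chi_m+\sum_{i=1}^{r+m-1}\partial_if\;\partial_{r+m-i}f\,.
\label{frec}
\ee
At each order the right side is known from lower orders, and $f$ is obtained by the procedure
above. Its coefficients therefore lie in $A[\gamma_1,\dots,\gamma_r,\gamma_r^{-1}][t]$, and $\Psi$ is regular.

\paragraph{The factor $Z_0$.}
Let $\zeta=0$. As in \cite{IILZ,Nagoya}, the equations with $k<n$ only fix a scalar.
From \eqref{irr} one finds
\be
[v_k,v_l]=(l-k)v_{k+l}\,,\qquad
v_k\Lambda_l-v_l\Lambda_k=-2\sum_s(s-k)\,c_sc_{k+l-s}=(l-k)\Lambda_{k+l}\,.
\ee
Hence $\mathcal D_k=L_k-\Lambda_k-\hbar^2v_k$ satisfy
$[\mathcal D_k,\mathcal D_l]=\hbar^2(k-l)\mathcal D_{k+l}$.
For $0\le k\le r$ and $n\le l\le 2n-1$, the matrix $v_k\Lambda_l=(l-k)\Lambda_{k+l}$ is triangular,
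with non-zero multiples of $\xi$ on the antidiagonal.
So the $v_k$ are a basis of the vector fields in $(\gamma,\xi)$ once $\gamma_r$ and $\xi$ are inverted.
Also, every $\Lambda_k$ is a polynomial in $\gamma$ and $\xi^{\pm1}$.

The vector $\mathcal D_k\Psi$ is annihilated by all $\mathcal D_l$ with $l\ge n$.
By (a) it equals $\rho_k\Psi$, with $\rho_k=\ell_k(0)-\Lambda_k$.
The commutation relation then gives $v_k\rho_l-v_l\rho_k=(l-k)\rho_{k+l}$.
This says that the one-form with the value $\rho_k$ on $v_k$ is closed.
Integrating it term by term gives $\hbar^2\log Z_0$, which is a Laurent series in $\xi$ plus multiples of
$\log\gamma_r$ and $\log\xi$, with coefficients in $A$. By construction
$\mathcal D_k(Z_0\Psi)=0$. This proves (b) and the statement on $Z_0$ in (c).

\paragraph{One- and two-body terms.}
Set $\sigma=\hbar=\zeta=0$, $x=1/\lambda$, and
\be
W(x)=\sum_{k\ge0}F_k(0)x^k=\lambda V'(\lambda)\,,\qquad
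W_2(x,x')=\sum_{k,l\ge1}F_{k,l}(0)x^kx'^l=xx'\partial_x\partial_{x'}U_2\,.
\ee
Let $\simeq$ denote equality up to a polynomial in $x$ of degree at most $r$.
The equations \eqref{Fdef} and their first derivatives at $t=0$ read
\be
W(x)^2\simeq-\sum_{k=n}^{2n-1}\Lambda_kx^k\,,\qquad
2W(x)W_2(x,x')\simeq x'\partial_{x'}\frac{xW(x)-x'W(x')}{x-x'}\,.
\label{W12}
\ee
The polynomial $\lambda^{2r+1}W^2=-\xi+\gamma_r^2\lambda+\cdots$ has a simple root
$z_0=\xi/\gamma_r^2+O(\xi^2)$. So $M=W/u$ squares to a polynomial in $x$ of degree $2r$.
At $\xi=0$, $M$ has degree $r$ and leading coefficient $\gamma_r$. Induction on the order in $\xi$
then shows that $M$ has degree $r$. The first relation in \eqref{W12} also gives
$Mu=\pm\sum_sc_sx^s+O(x^{-1/2})$ at large $x$.

Since $(u-u')/(x-x')=-z_0/(u+u')$, the right side of the second relation is
\be
\simeq x'\partial_{x'}\frac{-z_0\,xM(x)}{u+u'}=2W(x)\,xx'\partial_x\partial_{x'}\log(u+u')\,.
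\ee
The relation determines $W_2$, because $W_2$ is divisible by $x$ and $W$ has degree $r$ at $\xi=0$.
Integrating, with $U_2=0$ at $x=0$ and at $x'=0$, gives \eqref{U12}.

\section{Expansion of the integrals}
\label{appS}

Let $j\ge2$. The factor $\Phi_j$ contributes to \eqref{Sj} the weight
$\exp\big(\frac2{\epsilon_2}\sum_{k\le j}\gamma_k\lambda^{-k}/k\big)$ for each eigenvalue.
It has a critical point $\lambda_*=-\gamma_j/\gamma_{j-1}+O(\gamma_j^2)$, which is a power series in $\gamma_j$.
Put $\lambda=\lambda_*(1+\eta x)$ with $\eta=\gamma_j^{(j-1)/2}$, and expand
\be
2\sum_{k=1}^j\frac{\gamma_k}{k\lambda^k}=\kappa_0+\sum_{m\ge2}\kappa_m\eta^mx^m\,.
\ee
All $\kappa_m$ are $O(\gamma_j^{1-j})$, and $\kappa_2=-\gamma_{j-1}\lambda_*^{1-j}(1+O(\gamma_j))$.
Thus $\kappa=\kappa_2\eta^2$ is an invertible power series, and the terms with $m\ge3$ are small.

Let $P_m=\epsilon_1\sum_Ix_I^m$, so that $P_0=\nu_{j-1}-\nu_j$. Let $\EE$ be the normalized average with
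weight $\prod_{I<J}|x_I-x_J|^{2\beta}\exp(\kappa\sum_Ix_I^2/\epsilon_2)$.
Apart from a constant, the Jacobian and the Gaussian normalization give the factor $C_j$, with
\be
\hbar^2\log C_j=P_0\kappa_0+(\Delta_{j-1}-\Delta_j)\log\lambda_*-\tfrac12P_0(\sigma-P_0)\log\kappa_2\,.
\ee
The rest of the integrand is $\Phi_{j-1}$ times a series whose coefficients are polynomials in
$t$ and the $P_m$. We apply $\EE$ to each coefficient. Odd powers of $\eta$ drop out by the
symmetry $x\to-x$. For a polynomial $R(P)$ and $m\ge-1$, integration by parts with the vector field
$\sum_Ix_I^{m+1}\partial/\partial x_I$ gives
\begin{align}
2\kappa\,\EE[P_{m+2}R]&=\EE[\mathcal L_mR]\,,\label{gauss}\\
\mathcal L_m&=\sum_{i=0}^mP_iP_{m-i}-(m+1)\sigma P_m-\hbar^2\sum_{l\ge1}l\,P_{l+m}\frac{\partial}{\partial P_l}\,.\nn
\end{align}

For $j=1$ we put $x=1/\lambda$, so that $t_k(\lambda)=2P_k/k$. The one-body weight is
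$x^{2(\nu_0-\sigma)/\epsilon_2}e^{2\gamma_1x/\epsilon_2}$ on the half line, and scaling gives
$\hbar^2\log C_1=(\Delta_0-\Delta_1)\log\gamma_1$. For $m\ge0$, integration by parts gives
\be
2\gamma_1\,\EE[P_{m+1}R]=\EE\big[\big(\mathcal L_m-2(\nu_0-\sigma)P_m\big)R\big]\,.
\label{laguerre}
\ee
The relations \eqref{gauss} and \eqref{laguerre} hold for all integers $N_j\ge0$ in the range of
parameters where the integrals converge. They determine all moments as polynomials in
$\sigma$, $\hbar^2$ and the $\nu$'s. This defines $\cS_j$ for arbitrary parameters, and any identity
between coefficients extends from that range by polynomiality.

\paragraph{Proof of (c).}
Insert $R=\exp(\sum_l\theta_lP_l/\hbar^2)$ in \eqref{gauss}. For $\Omega=\hbar^2\log\EE[R]$,
with subscripts denoting $\theta$-derivatives and $\Omega_0=P_0$, we get
\be
2\kappa\,\Omega_{m+2}=\sum_{i=0}^m\Omega_i\Omega_{m-i}+\hbar^2\sum_{i=1}^{m-1}\Omega_{i,m-i}
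-(m+1)\sigma\Omega_m-\sum_{l\ge1}l\,\theta_l\Omega_{l+m}\,.
\ee
This determines the Taylor coefficients of $\Omega$ by induction on the sum of their indices,
without division by $\hbar$. The same holds for \eqref{laguerre}.
So a joint cumulant of $m$ of the $P_l$ is divisible by $\hbar^{2m-2}$.

This remains true for a joint cumulant of $m$ monomials in the $P_l$.
By the formula of Leonov and Shiryaev \cite{LS}, such a cumulant is a sum over those partitions of
all the factors which connect the $m$ monomials. Each partition contributes the product of the
cumulants of its blocks $B$, and connectedness implies $\sum_B(|B|-1)\ge m-1$.

For a regular vector $\Phi$ we have $C_j^{-1}\cS_j\Phi=\Phi_{j-1}\,\EE[e^{H/\hbar^2}]$.
For $j=1$, $H=f(t(\lambda))$. For $j\ge2$,
\be
H=\gamma_jt_j+\sum_{m\ge3}\kappa_m\eta^mP_m
+\epsilon_1\sum_I\Big(\sum_{k\ge1}t_k\lambda_I^k-2\nu_j\log(1+\eta x_I)\Big)+f\big(t+t(\lambda)\big)\,.
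\ee
In both cases $H$, written in terms of the $P_m$, is small and has no negative power of $\hbar$.
By the divisibility just shown, the same is true of
\be
\hbar^2\log\EE[e^{H/\hbar^2}]=\sum_{m\ge1}\frac{\hbar^{2-2m}}{m!}\,
\EE[\underbrace{H,\dots,H}_m]_{\rm conn}\,.
\ee

\paragraph{Proof of (d).}
The integrand of \eqref{Sj} is $Y(\lambda_1)\cdots Y(\lambda_{N_j})\Phi$, where $Y(\lambda)$ is the
normal ordered exponential of $-\frac2{\epsilon_2}\int^\lambda a(z)dz$. It satisfies
$[a_k,Y(\lambda)]=\epsilon_1\lambda^kY(\lambda)$ for all $k$.
Since $\epsilon_1(\sigma-\epsilon_1)=\hbar^2$, it has dimension one \cite{DF},
\be
[L_k,Y(\lambda)]=\hbar^2\,\partial_\lambda\big(\lambda^{k+1}Y(\lambda)\big)\,.
\ee
For $j\ge2$, the vector field $\lambda^{k+1}\partial_\lambda$ is a series in the $x^{m+1}\partial_x$ with
$m\ge-1$. The total derivative therefore vanishes order by order, by \eqref{gauss}.
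For $j=1$ and $k\le0$ it vanishes by \eqref{laguerre} with $m=-k$.
Moreover, on functions with $a_0=\nu_0$ we have $(L_k\Phi)(0)=\delta_{k,0}\Delta\,\Phi(0)$ for $k\le0$.
Finally, a derivative in the couplings at fixed $x$ differs from the one at fixed $\lambda$ by a
total derivative along a translation and a dilatation of $x$. This vanishes by \eqref{gauss}
with $m=-1,0$.

\section{Derivation of the loop equation}
\label{appL}

We insert $T(z)=\sum_kL_kz^{-k-2}=-:\!a(z)^2\!:-\,\sigma\,\partial_za(z)$ at any position in a product of
currents $a(w)$, $w\in X$. The modes with $k\ge1$ are moved to the right and those with $k\le0$ to the
left, using (d) and
\be
[L_k,a(w)]=\hbar^2\,\partial_w\Big(w^{k+1}a(w)-\frac\sigma2\,\partial_ww^{k+1}\Big)\,.
\ee
A current on the right of $T(z)$ produces the sum $\sum_{k\ge1}z^{-k-2}w^{k+1}$.
A current on the left produces $-\sum_{k\le0}z^{-k-2}w^{k+1}$.
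These are the two expansions of $K(z,w)$. With $a_X=\prod_{w\in X}a(w)$ we obtain
\begin{align}
\langle T(z)\,a_X\rangle={}&\hbar^2\sum_{w\in X}\partial_w\Big(K\,\langle a_X\rangle
-\frac\sigma2\,\partial_wK\,\langle a_{X\setminus w}\rangle\Big)\nn\\
&+\Big(\frac\Delta{z^2}+\sum_{k\ge n}\frac{\Lambda_k}{z^{k+2}}\Big)\langle a_X\rangle
+\sum_{k=1}^r\frac{\langle a_XL_k\rangle}{z^{k+2}}\,.
\end{align}
In the last term $L_k$ acts directly on $\Psi$, whatever the position of $z$.
Now take the connected part and divide by $\hbar^{2|X|}$.
The left side becomes minus the first line of \eqref{loop}.
The term with $\partial_wK$ survives only for $|X|=1$, and the terms with $\Delta$ and $\Lambda_k$
survive only for $X=\emptyset$. This gives \eqref{loop}, with
$d_k(X)=\hbar^{-2|X|}\langle a_XL_k\rangle_{\rm conn}$.

\section{Topological recursion at $Q=0$}
\label{appT}

Let $\sigma=0$ and $y=G^{(0)}(z)$. We regard $y^2=\varphi_2(z)$ as a curve over the field of iterated
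Laurent series with coefficients in $\mathbb Q(\gamma_1,\nu_0,\dots,\nu_r)$.
The polynomial $z^{2n+1}\varphi_2$ has degree $2n-1$ and does not vanish at $z=0$.
Differentiating \eqref{riccati} gives
\be
\Res_j\frac{\partial_{\nu_l}\varphi_2}{2y}=\delta_{jl}\qquad(1\le j,l\le r)\,.
\label{dual}
\ee
Hence the $\partial_{\nu_l}\varphi_2$ span the same space as $z^{-3},\dots,z^{-r-2}$.
A multiple zero of $\varphi_2$ would be a common zero of all of them, which is impossible.
So the curve has genus $r$, and the $z^{-k-2}dz/y$ with $1\le k\le r$ are a basis $\omega_k$ of its
holomorphic differentials. The functionals $\Res_j$ vanish on exact forms, and by \eqref{dual} they
are independent on the $\omega_k$.

Let $p,q$ be points above $z,w$, and let $\bar p$ be the conjugate of $p$.
A hyperelliptic curve has a bidifferential whose only singularity is $dz\,dw/(z-w)^2$ at $p=q$,
and which has the classical algebraic form \cite{Baker}
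\be
B(p,q)=(\text{exact in }p)+\sum_{k=1}^r\eta_k(p)\,\omega_k(q)\,.
\label{B}
\ee
Adding holomorphic differentials to the $\eta_k$, we arrange that $\Res_j\eta_k=0$ for all $j,k$.
Define $\tilde G^{(0)}(z)=y$ and
$\tilde G^{(0)}(z,w)\,dz\,dw=-\frac12\big(B(p,q)-B(p,\bar q)\big)$.
The function $2y(z)\tilde G^{(0)}(z,w)+\partial_w\big(K(z,w)y(w)\big)$ is rational in $z$ and has no
pole at $z=w$. It is $O(z^{-r-2})$ at zero, $O(z^{-3})$ at infinity, and regular elsewhere.
So \eqref{loop} and \eqref{periods} hold at this order, and
$\tilde G^{(0)}(z,w)=G^{(0)}(z,w)$ by the uniqueness in section \ref{solution}.
The same argument applies with $z$ and $w$ exchanged. Hence $B$ is symmetric.

We use the following properties of the differentials $\omega_{g,m}$ constructed from
$\omega_{0,1}=y\,dz$ and a symmetric $\omega_{0,2}=B$ \cite{EO,BEO}. They are algebraic identities,
and so hold over our field. For $2g-2+m>0$, $\omega_{g,m}$ is symmetric and odd under $p\to\bar p$.
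As a form in $p$, it is a combination of Taylor coefficients of $B(p,q)$ in $q$ at the zeros of $y$.
(The branch point $z=0$ does not contribute, because of the pole of $y$.) Moreover,
\be
\frac1{dz^2}\Big(\omega_{g-1,|X|+2}(p,\bar p,X)
+\sum_{\substack{g_1+g_2=g\\X_1\sqcup X_2=X}}
\omega_{g_1,|X_1|+1}(p,X_1)\,\omega_{g_2,|X_2|+1}(\bar p,X_2)\Big)
\label{QLE}
\ee
is regular at the zeros of $y$. This also fixes our sign convention.

Define the remaining $\tilde G^{(g)}$ by the right side of \eqref{TR}, and insert them in the left side
of \eqref{loop}. For each remaining pair $(g,X)$ the result is a rational function of $z$.
It is regular at the zeros of $y$ by \eqref{QLE}. It is regular at $z=w\in X$, where the pole of
$2\tilde G^{(0)}(z,w)\,\tilde G^{(g)}(z,X\setminus w)$ cancels that of $\partial_w\big(K\tilde G^{(g)}(X)\big)$.
At zero, the term $2y\,\tilde G^{(g)}(z,X)$ is $O(z^{-r-2})$ and all other terms are $O(z^{-2})$.
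At infinity the result is $O(z^{-3})$. It is therefore a combination of $z^{-3},\dots,z^{-r-2}$,
as \eqref{loop} requires. The conditions \eqref{periods} follow from \eqref{B} and $\Res_j\eta_k=0$.
By uniqueness $\tilde G=G$, which is \eqref{TR}.

\end{document}
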